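# The space of entire maximal graphs with thin singular set in the 3-dimensional Lorentz-Minkowski space $\mathbb L^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the entire maximal graphs in $\mathbb L^3$ whose singular set is compact, downward pointing and thin. Thin means that it contains no uniformly spacelike piece of positive analytic capacity. Every set of zero length is thin, so there may be uncountably many singular points.

Up to similarities, these graphs correspond bijectively to the conformal classes of pointed planar domains which are maximal for bounded analytic functions. Their Weierstrass data are given by the Ahlfors and Garabedian functions of the domain.

For an arbitrary compact downward pointing singular set, the logarithmic growth is at most twice the analytic capacity of the conformal complement. Equality holds if and only if the singular set is thin.

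## 1. Introduction

A spacelike surface in $\mathbb L^3$ is maximal when its mean curvature vanishes. By Calabi's theorem [4], planes are the only entire maximal graphs, so a global theory has to admit singularities. These also have a physical meaning. The equation
$$\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=\rho \tag{1.1}$$
governs, up to sign, the electrostatic potential of a charge $\rho$ in Born-Infeld theory, and the graph of $u$ is maximal away from the charge.

Finite singular sets are well understood. Fernández, López and Souam [9] showed that the regular part is conformally a punctured circular domain. They also showed that the marked graphs with $n+1$ singular points, up to similarities, form a finite covering of the moduli space of such domains. Fernández [8] proved that this covering has $2^n$ sheets. Both results rest on Abel's theorem on the compact double of the surface.

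Solutions with much larger singular sets are known to exist. Klyachin [14] prescribed the values of $u$ on a general compact set. Byeon, Ikoma, Malchiodi and Mari [3] solved (1.1) in bounded planar domains for measures supported on sets of zero length. For entire solutions with prescribed point charges, see Chen, Wang and Zhou [6]. These works do not describe the conformal structure. When the singular set is a Cantor set there is no compact double, and two questions arise: which Riemann surfaces occur, and which graphs are determined by their conformal type?

This paper gives a classification when the singular set is compact and the charge has one sign. Abel's theorem is replaced by the extremal problem defining the analytic capacity $\gamma$. We call a singular set *thin* if each of its uniformly spacelike compact subsets projects onto a set of zero analytic capacity. All sets of zero length are thin. By David's theorem [7], so are those whose projection is purely unrectifiable and of finite length.

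The paper is arranged as follows.

Section 2 collects preliminary results. In Section 3 we approximate singular maximal graphs by smooth mean convex graphs, described by a Dirac equation with nonnegative potential. This gives a conformal parameterization of the whole graph by $\mathbb C$, in which the singular set corresponds to a compact set $K$. In Section 4 we prove:

> *The logarithmic growth is at most $2\gamma(K)$. Equality holds if and only if the induced metric degenerates on $K$, and this happens if and only if the singular set is thin.*

Section 5 contains the main result:

> *The conformal type gives a bijection between entire maximal graphs with compact, downward pointing, thin singular set, up to similarities, and pointed maximal planar domains, up to conformal equivalence. If $f$ and $\psi$ are the Ahlfors and Garabedian functions of the domain, the graph is the closure of the surface $(\Phi,t)$ given by*
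> $$d\Phi=\psi\,dz+\overline{f^2\psi\,dz},\qquad dt=2\operatorname{Re}(f\psi\,dz). \tag{1.2}$$

Maximal is meant in the sense of Rudin [16]. Every planar domain carrying a nonconstant bounded analytic function becomes maximal after a removable set is added. The theorem therefore uniformizes all these domains, whatever their connectivity.

Several tools come from earlier work. The spinor representation of surfaces is classical; see [18], and [5] for its use in $\mathbb L^3$. The positivity argument in Section 3.1 resembles one of Astala and Päivärinta [1]. Proposition 5.1 adapts Smith's idea [17] of recovering $|\psi|$ from the first variation of $\gamma$. The bound in Lemma 3.1 is a version for potentials of the slope bound studied by Zhong [23] in connection with the subadditivity of $\gamma$; see also [24]. We prove it directly and use no result from those two papers. Tolsa's theorems [19, 20, 21] are essential throughout.

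## 2. Notations and preliminary results

We write $\mathbb L^3=\mathbb C\times\mathbb R$, with metric $|dx|^2-dt^2$. A vector is *causal* if it is timelike or lightlike. A *projection* is a linear map $\Pi:\mathbb L^3\to\mathbb C$ of rank two with causal kernel. It is called timelike if its kernel is timelike.

The dilate of a disc $B$ about its center is $\lambda B$, and $\operatorname{avg}_B$ is the mean over $B$. We fix a radial mollifier $\eta_r$ supported in $B(0,r)$ and positive on $\overline B(0,r/2)$. The smallest singular value of a matrix $M$ is $s(M)$. The coefficient of $1/z$ in the expansion of $h$ at infinity is $h'(\infty)$. The closed $r$-neighborhood of $K$ is $K_r$.

### 2.1. Analytic capacity

For a compact set $K$, the number $\gamma(K)$ is the supremum of $|h'(\infty)|$ over holomorphic functions on $\overline{\mathbb C}\setminus K$ with $|h|\le1$ and $h(\infty)=0$. For other sets one takes the supremum over compact subsets. We use the following classical facts [10, 12].

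- The capacity $\gamma$ is continuous along decreasing sequences of compact sets.
- It is bounded above by a constant times the one-dimensional Hausdorff content, and $\operatorname{area}(A)\le\pi\gamma(A)^2$.
- A continuum has capacity at least a quarter of its diameter.
- On the unbounded component of $\overline{\mathbb C}\setminus K$ there is a unique competitor $f$ with $f'(\infty)=\gamma(K)$. This is the *Ahlfors function*.
- If $|h|\le1$ on $\mathbb C$ and $h$ is holomorphic off $K$, Vitushkin's localization estimate gives
$$|\bar\partial(h*\eta_r)(z)|\le Cr^{-2}\gamma(K\cap\overline B(z,r)). \tag{2.1}$$

For a finite measure $\nu$, let $\mathcal C\nu=\frac1{\pi z}*\nu$, let $\mathcal C_*\nu$ be the maximal truncated transform, and put $\mathcal M\nu(z)=\sup_r|\nu|(B(z,r))/r$. Call a positive measure $\mu$ *admissible* if $\mu(A)\le\gamma(A)$ for all Borel sets $A$. Restrictions and mollifications of admissible measures are admissible.

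**Theorem 2.1 (Tolsa [19, 20, 21]).**

- (T1) *For Borel sets, $\gamma(\bigcup A_j)\le C\sum\gamma(A_j)$.*
- (T2) *$\gamma\{\mathcal C_*\nu+\mathcal M\nu>\lambda\}\le C\|\nu\|/\lambda$.*
- (T3) *Every compact set of positive capacity carries a nonzero admissible measure.*
- (T4) *A bi-Lipschitz homeomorphism of $\mathbb C$ changes $\gamma$ by a factor controlled by its bi-Lipschitz constant.*

A compact set $E\subset\mathbb L^3$ is *uniformly spacelike* if, for some $k<1$, any two of its points satisfy $|t-t'|\le k|x-x'|$. Such a set lies in an entire $k$-Lipschitz graph. Every projection maps that graph onto $\mathbb C$ in a bi-Lipschitz way. By (T4), the numbers $\gamma(\Pi E)$ are therefore comparable, locally uniformly in $\Pi$.

**Definition 2.1.** A compact set $F\subset\mathbb L^3$ is *thin* if $\gamma(\Pi E)=0$ for every uniformly spacelike compact set $E\subset F$.

### 2.2. Entire maximal graphs with compact singular set

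**Definition 2.2.** Let $\rho\ne0$ be a finite positive measure with compact support, and put $c=\rho(\mathbb C)/2\pi$. The graph $G$ of a 1-Lipschitz function $u$ is an *entire maximal graph with charge $\rho$* if $u-c\log|x|$ is bounded near infinity and, on every disc $D$, the function $u$ maximizes
$$\int_D\sqrt{1-|\nabla v|^2}\,dA-\int_Dv\,d\rho$$
among 1-Lipschitz functions with the same boundary values. The part $F$ of $G$ over $\operatorname{supp}\rho$ is its *singular set*, and $c$ is its *logarithmic growth*. We denote the family of these graphs by $\mathfrak G$.

This is the variational form of (1.1), and the positivity of $\rho$ is what we mean by downward pointing. The graphs of [9] with vertical limit normal and downward pointing conelike singularities have charges with finite support.

**Proposition 2.1.** *Each $\rho$ determines such a graph, uniquely up to vertical translation. The graph contains no lightlike segment. It is smooth, spacelike and solves (1.1) wherever $\rho$ has a smooth density. If $\rho_n\to\rho$ weakly, with supports in a fixed disc, then $u_n-u_n(0)\to u-u(0)$ locally uniformly.*

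*Proof.* We use the results of Bartnik and Simon [2]. If $u,v$ are maximizers for charges $\rho\ge\rho'$ and $u\le v$ on the boundary, then $u\le v$. This follows by testing with $\min(u,v)$ and $\max(u,v)$ and using strict concavity.

Let $\operatorname{supp}\rho\subset B(0,R)$, and let $u_c=c\operatorname{arcsinh}(|x|/c)$ be the catenoid. Comparison with translates of $u_{c\pm\varepsilon}$ outside $B(0,R)$ gives
$$|u-u(0)-u_c|\le CR. \tag{2.2}$$

Suppose that $u(x_0)-u(y)=|x_0-y|>0$. On $B(x_0,|x_0-y|)$, the function $u$ lies below the chargeless maximizer $v$ with the same boundary values. Hence the graph of $v$ contains the same lightlike segment. By [2, Theorem 3.2], this segment extends to the boundary, where $v=u$. We have doubled its length, and iteration contradicts (2.2). Smoothness now follows from [2, Section 4].

At infinity, $u=c\log|x|+\mathrm{const}+o(1)$ and $\nabla u\to0$; see [13, 14]. Comparison then gives uniqueness. Uniform limits of maximizers are maximizers, as in [2, Lemma 1.3], so (2.2) gives the continuity in $\rho$.

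It remains to prove existence for smooth $\rho$. Solve (1.1) on a large disc with boundary values $u_c$, using [2, Theorem 3.6]. If $u-u_c$ had a strict sign on $\partial B(0,R)$, comparison with a slightly different catenoid would show that the flux through the outer circle is not $2\pi c$. So $u-u_c$ vanishes somewhere on $\partial B(0,R)$, and $|u-u_c|\le CR$ everywhere. Let the disc exhaust the plane. $\square$

In particular, $G\setminus F$ is exactly the open set on which $G$ is a smooth spacelike maximal surface.

### 2.3. Maps whose Laplacian is a measure

**Lemma 2.1.** *Let $U$ be the logarithmic potential of a compactly supported vector measure $\nu$, and let $\lambda>0$. There is a Borel set $O$ with $\gamma(O)\le C\|\nu\|/\lambda$ such that, for $z,z'\notin O$ and $\delta>0$,*
$$\operatorname{avg}_{B(z,\delta)}|DU|^{3/2}\le\lambda^{3/2},\qquad |U*\eta_\delta(z)-U(z)|\le\lambda\delta,\qquad |U(z)-U(z')|\le\lambda|z-z'|.$$

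*Proof.* We may assume that $\nu$ is real, so that $U_z=\mathcal C\nu/4$. Splitting $\nu$ at $B(z,2\delta)$ bounds the $L^{3/2}$ mean of $DU$ by $C(\mathcal C_*\nu+\mathcal M\nu)(z)$. The other two estimates follow by summing Poincaré's inequality over dyadic discs. Now apply (T2). $\square$

Let $Y$ be the sum of an affine map and such a potential. For $B=B(z_0,r)$, put
$$m(Y,B)=\int\min\Big(1,\frac{r^3}{|\zeta-z_0|^3}\Big)\,d|\Delta Y|(\zeta).$$
Subtract from $Y$ the potential of $\Delta Y|_{16B}$, and let $H$ be the second order Taylor polynomial at $z_0$ of what remains. We call
$$Y=H+P \tag{2.3}$$
the *decomposition of $Y$ on $B$*. The polynomial $H$ is harmonic. The Taylor remainder is harmonic too, and its gradient is at most $Cm/r$ on $12B$, where $m=m(Y,B)$. Consequently:

- (D1) $\int_{8B}|DP|\le Crm$. For fixed $B$ and bounded $m$, the maps $P$ are relatively compact in $W^{1,1}(8B)$ modulo constants.
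- (D2) For each $\lambda>0$ there is a Borel set $O$ with $\gamma(O)\le Cm/\lambda$ such that $P$ is $\lambda$-Lipschitz on $4B\setminus O$, and $\operatorname{avg}_{B(z,\delta)}|DP|\le\lambda$ for $z\in4B\setminus O$ and $\delta\le4r$.

When $\lambda\le Cm/r$, one takes $O=4B$ in (D2).

We call $Y:\mathbb C\to\mathbb C$ *monotone* if it is a limit of diffeomorphisms, both locally uniformly and in $W^{1,1}_{loc}$. The components of a map are *independent* if no nontrivial real combination of them is constant.

**Lemma 2.2.**

1. *If $Y$ is monotone and $B$ has radius $r$, then $\operatorname{diam}Y(B)\le Cr^{-1}\int_{2B}|DY|$.*
2. *If a harmonic map $H$ on a disc is a $W^{1,1}$ limit of monotone maps and has independent components, then $DH$ is invertible everywhere.*
3. *If $Y$ is monotone, its decomposition (2.3) satisfies*
$$\sup_{4B}s(DH)\le C\inf_{4B}s(DH)+Cm(Y,B)/r.$$

*Proof.* For (1), choose a circle in $2B\setminus B$ whose image is short. Its image under a diffeomorphism encloses the image of $B$.

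For (2), we may assume that the Jacobians are nonnegative. The holomorphic quotient $\overline{H_{\bar z}}/H_z$ then has modulus at most one. The modulus is strictly less than one, since otherwise $H$ would take values in a line. At a zero of $H_z$, the map $H$ would therefore wind at least twice on small circles. This is impossible, because a subsequence of the diffeomorphisms converges uniformly on almost every circle.

For (3), take $r=1$ and suppose that the estimate fails along a sequence $Y_j$. Put $S_j=\sup_{4B}s(DH_j)$, so that $m(Y_j,B)$ and $\inf_{4B}s(DH_j)$ are $o(S_j)$. Choose matrices $A_j$ making the components of $A_jH_j$ orthonormal for the Dirichlet product on $8B$. Then $\|A_j\|\le C/S_j$. By (D1), a subsequence of $A_jY_j$ converges, modulo constants, to a harmonic polynomial with independent components. Part (2) bounds $s(A_jDH_j)$ from below on $4B$. Hence $\inf_{4B}s(DH_j)\ge S_j/C$, a contradiction. $\square$

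## 3. Mean convex graphs and their associated spinors

### 3.1. The Dirac equation

Let $\mathcal Q$ be the set of bounded measurable functions $q\ge0$ with compact support. For $q\in\mathcal Q$, consider the equation
$$\bar\partial w=q\bar w. \tag{3.1}$$
By the similarity principle [22], a solution with isolated poles is a meromorphic function times $e^\sigma$. Here $\sigma=\mathcal C(q\bar w/w)$ belongs to $W^{1,p}_{loc}$ for all $p<\infty$ and vanishes at infinity. The Fredholm alternative gives the following unique solutions, which depend real-linearly on $\lambda$ and $\xi$:

- $w_\lambda$ has no poles, and $w_\lambda(\infty)=\lambda$;
- $n_{\zeta,\xi}$ vanishes at infinity and has the single pole $\bar\xi/(z-\zeta)$.

For $\lambda,\xi\ne0$, neither solution has a zero in $\mathbb C$. For any two solutions, $\bar\partial(ww')=2q\operatorname{Re}(w\overline{w'})$ is real. Thus, if $ww'$ has only simple poles,
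$$(ww')'(\infty)-\sum\operatorname{Res}(ww')\in\mathbb R. \tag{3.2}$$

Write $w_\lambda=\lambda a+\bar\lambda b$. Then $\bar\partial a=q\bar b$ and $\bar\partial b=q\bar a$. Since no $w_\lambda$ with $\lambda\neq0$ vanishes, we have $|b|<|a|$. Applying (3.2) to $w_\lambda^2$ shows that $a=1+O(z^{-2})$ and that $b'(\infty)$ is real. With $[\xi,\xi']=\operatorname{Im}(\bar\xi\xi')$, put
$$\Lambda_q=|a|^2-|b|^2=[w_1,w_i],\qquad \beta(q)=b'(\infty)=\frac1\pi\int q(|a|^2+|b|^2). \tag{3.3}$$
The last equality follows by integrating $\bar\partial(ab)$.

The function $g=b/a$ satisfies
$$|g|<1,\qquad |\bar\partial g|=q(1-|g|^2),\qquad g'(\infty)=\beta(q). \tag{3.4}$$
In particular, $\beta(q)\le\gamma(\operatorname{supp}q)$.

**Lemma 3.1.** *For $p,q\in\mathcal Q$,*
$$\beta(q+p)-\beta(q)=\frac1\pi\int_0^1\!\!\int p\Lambda_{q+sp}\,dA\,ds,\qquad 0<\Lambda_{q+p}\le\Lambda_q\le1.$$

*Proof.* Differentiating (3.1) in the direction $p$ gives
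$$\dot w_\lambda(z)=\frac1\pi\int p(\zeta)\,n_{\zeta,w_\lambda(\zeta)}(z)\,dA(\zeta).$$
Applying (3.2) to $n_{\zeta,\xi}w_i$ gives
$$\operatorname{Re}n_{\zeta,\xi}'(\infty)=[\xi,w_i(\zeta)]. \tag{3.5}$$
Hence $\pi\dot\beta=\int p\Lambda_q$, which proves the first formula.

Fix $z\ne\zeta$. Define real-linear maps by $M\xi=n_{\zeta,\xi}(z)$ and $M'\xi=n_{z,\xi}(\zeta)$. The determinant of $M$ never vanishes, and it is negative for $z$ near $\zeta$. So $\delta=-\det M>0$. By (3.2), $[M'\xi,\xi']=[\xi,M\xi']$, which means that $M'=-\delta M^{-1}$. We have
$$\dot\Lambda(z)=\frac1\pi\int p(\zeta)D(z,\zeta)\,dA(\zeta),\qquad D=[Mw_1(\zeta),w_i(z)]+[w_1(z),Mw_i(\zeta)].$$
Since $\Lambda_0=1$, it suffices to prove that $D\le0$.

Put $\xi=Mw_1(\zeta)/\delta$ and $\xi'=M'w_1(z)/\delta$, and consider
$$\varphi=(w_1+n_{z,\xi})(w_1+n_{\zeta,\xi'}).$$
Each factor vanishes at the pole of the other. By the similarity principle, $\varphi\in W^{1,p}_{loc}$ for all $p<\infty$. Since $\bar\partial(\varphi-w_1^2)$ is real, there is a real function $W$ with $\partial W=\varphi-w_1^2$. It satisfies
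$$\Delta W\le8q(|\varphi|-|w_1|^2)\le4q|\nabla W|.$$
By (3.5), $W=2(D/\delta)\log|\cdot|+O(1)$ at infinity. If $D>0$, then $W$ is nonconstant and attains its minimum. This contradicts the strong maximum principle. $\square$

**Lemma 3.2.** *Let $h$ be continuous, with $|h|\le1$, $h(\infty)=0$, and $\bar\partial h$ bounded and compactly supported. Then*
$$\pi|h'(\infty)|\le\pi\beta(q)+\int|a|^2\big(|\bar\partial h|-q(1-|h|^2)\big)_+.$$

*Proof.* Integrate $\bar\partial(ha^2)=2qha\bar b+a^2\bar\partial h$, and use
$$2|h||a||b|+|a|^2(1-|h|^2)\le|a|^2+|b|^2.\qquad\square$$

**Lemma 3.3.** *Let $p,q\in\mathcal Q$, with $p\,dA$ admissible, and let $\varepsilon>0$. There is $s_0>0$, depending only on $\varepsilon$ and on upper bounds for $\beta(q)$ and $\int p$, such that*
$$\pi\big(\beta(q+sp)-\beta(q)\big)\ge s\Big(\int p\Lambda_q-\varepsilon\Big),\qquad 0<s\le s_0.$$

*Proof.* We have $a^2-1=\mathcal C(2qa\bar b)$. By (T2), the integral of $p$ over $\{|a|^2>N+1\}$ is at most $C\beta(q)/N$. Since $\beta$ is increasing and $\Lambda_q\le1$, we may set $p=0$ on this set, for a fixed large $N$.

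For $\lambda=1$ or $i$, let $w$ be the difference between the solutions $w_\lambda$ for $q+sp$ and for $q$. Then
$$\bar\partial(w^2)=2(q+sp)|w|^2+2sp\,w\overline{w_\lambda}.$$
The integral of this expression vanishes, since $w=O(1/z)$. The Cauchy-Schwarz inequality gives
$$\|\bar\partial(w^2)\|_1\le4s\int p|w_\lambda|^2\le CNs\int p.$$
By (T2), the integral of $p$ over $\{|w|>s^{1/3}\}$ is $O(s^{1/3})$. On the rest of $\{p>0\}$, we have $\Lambda_{q+sp}=\Lambda_q+O(s^{1/3})$. Now use Lemma 3.1. $\square$

### 3.2. Conformal parameterizations

For smooth nonzero $q\in\mathcal Q$, define $X_q=(\Phi,t)$ by
$$\Phi_z=a^2,\qquad(\bar\Phi)_z=b^2,\qquad t_z=ab, \tag{3.6}$$
with $\Phi=z+O(1/z)$ and $t=2\beta(q)\log|z|+O(1/z)$. These equations are compatible. They define a conformal spacelike immersion with metric $\Lambda_q^2|dz|^2$, and
$$\Delta X_q=4q\,(2a\bar b,\ |a|^2+|b|^2). \tag{3.7}$$
The proper local diffeomorphism $\Phi$ is a diffeomorphism. So $X_q(\mathbb C)$ belongs to $\mathfrak G$, with charge $\Phi_*(\Delta t\,dA)$ and logarithmic growth $2\beta(q)$.

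Conversely, a graph with smooth charge is uniformly spacelike, and hence conformally $\mathbb C$. In a conformal parameter, $\Phi$ is quasiconformal and harmonic near infinity. Thus the zero-free function $\Phi_z$ has a finite nonzero limit there, which we normalize to be $1$. Define $a,b$ by (3.6). The Laplacian of the immersion is normal to the surface, which gives (3.7) and then (3.1). The graph is therefore $X_q(\mathbb C)$ for some $q$, up to vertical translation.

**Lemma 3.4.** *Let $q_n\in\mathcal Q$ be smooth and supported in a fixed disc, with $2\beta(q_n)\to c>0$. After passing to a subsequence, $X_{q_n}$ converges locally uniformly to a map $X=(\Phi,t)$, and the derivatives converge almost everywhere and in $L^1_{loc}$. Moreover:*

1. *$X(\mathbb C)$ is a graph $G\in\mathfrak G$ with logarithmic growth $c$.*
2. *If $F$ is its singular set, the measure $\Delta X$ is supported in $K=X^{-1}(F)$ and has causal density with respect to $T=\Delta t\ge0$.*
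3. *$X$ maps the unbounded component $\Omega$ of $\mathbb C\setminus K$ conformally and diffeomorphically onto the unbounded component of $G\setminus F$.*

*Up to vertical translation, every $G\in\mathfrak G$ arises from such a sequence whose supports accumulate only in $K$.*

*Proof.* The measures (3.7) have bounded mass, which gives compactness in $W^{1,1}_{loc}$ and uniform bounds on a large circle. The maps are bounded inside this circle too, since $\Phi_n$ is a homeomorphism and the graphs are 1-Lipschitz.

The subharmonic functions $t_n$ therefore have locally bounded Dirichlet integrals. So do the maps $\Phi_n$, because $|a|^4\le\operatorname{Jac}\Phi_n+|ab|^2$. The Courant-Lebesgue lemma gives equicontinuity. Proposition 2.1 now gives (1), with charge $\Phi_*T$, and (2) follows.

On $\Omega$, the map $\Phi$ is harmonic, and Lemma 2.2(2) shows that it is a local diffeomorphism. Since it is a uniform limit of homeomorphisms,
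$$\Phi^{-1}(\Phi(z))=\{z\},\qquad z\in\Omega. \tag{3.8}$$
Properness of $\Phi$ gives (3).

For the last assertion, use the smooth charges $\rho*\eta_{1/n}$, supported in some $\overline B(0,R)$. We only need the continua $J_n=\Phi_n^{-1}(\overline B(0,R))$ to stay bounded. By Lemma 2.1, $\Phi_n-z$ is $\frac12$-Lipschitz outside a set of capacity at most $Cc$. If $d_n=\operatorname{diam}J_n$ is much larger than $c$, then $J_n$ contains two points outside this set at distance at least $d_n/2$. Hence $d_n\le C(c+R)$.

The potential $\Phi_n-z$ has total mass zero. It is therefore $O(c)$ on a circle of radius $2d_n+1$ centered in $J_n$. The image of this circle surrounds the origin, so the centers stay bounded too. $\square$

We call $X$ a *conformal parameterization* of $G$, and we call $\Omega\cup\{\infty\}$ the *conformal type* of $G$. Since $\Phi(z)/z\to1$, the number $\gamma(K)$ depends only on $G$. We denote it by $\gamma(G)$. The function $t_z/\Phi_z$ is a competitor in its definition, so
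$$c\le2\gamma(G). \tag{3.9}$$

The map $X$ is weakly conformal almost everywhere, with conformal factor $\Lambda=\lim\Lambda_{q_n}\le1$. For a timelike projection $\Pi$, the map $\Pi X$ is monotone and $\Pi$ is injective on $G$. If $\Pi$ is a Lorentz orthogonal projection onto a spacelike plane, then
$$s(D(\Pi X))=\Lambda\quad\text{almost everywhere}. \tag{3.10}$$
By continuity in $\Pi$, Lemma 2.2(1) holds for $\Pi X$ for every projection.

## 4. Behaviour of the metric on the singular set

In [9], an isolated singularity is a point where the conformal factor tends to zero. We use the following version for general sets.

**Definition 4.1.** A conformal parameterization *degenerates* on a compact set $K'$ if
$$\liminf_{\delta\to0}\operatorname{avg}_{B(z,\delta)}\Lambda=0$$
for all $z\in K'$ outside a set of zero analytic capacity.

A sequence of smooth $q_n\in\mathcal Q$ is *extremal* for $K'$ if its supports lie in a fixed disc and accumulate only in $K'$, and $\beta(q_n)\to\gamma(K')>0$.

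**Lemma 4.1.** *A parameterization obtained from an extremal sequence for $K'$ degenerates on $K'$.*

*Proof.* Let $\mu$ be admissible and supported in $K'$, and put $p=\mu*\eta_r$. For large $n$, we have $\beta(q_n+sp)\le\gamma(K'_{2r})$. Lemma 3.3 gives
$$s_0\Big(\int\Lambda*\eta_r\,d\mu-\varepsilon\Big)\le\pi\big(\gamma(K'_{2r})-\gamma(K')\big),$$
with $s_0$ independent of $r$. Hence $\int\Lambda*\eta_r\,d\mu\to0$. Fatou's lemma and (T3) complete the proof. $\square$

In the rest of this section, $X$ is a conformal parameterization of $G\in\mathfrak G$, and $K=X^{-1}(F)$.

**Lemma 4.2.** *If $X$ degenerates on $K$, then $c=2\gamma(K)$.*

*Proof.* Let $Y=\Pi X$, where $\Pi$ is a Lorentz orthogonal projection onto a spacelike plane. We claim that, for every disc $B$,
$$\gamma(K\cap\overline B)\operatorname{avg}_B\Lambda\le C\,m(Y,B), \tag{4.1}$$
with an absolute constant.

Decompose $Y$ on $B$, and put $\kappa=\inf_{4B}s(DH)$ and $m=m(Y,B)$. If $\kappa>0$, apply (D2) with $\lambda=\kappa/2$. By (3.10), the small averages of $\Lambda$ are at least $\kappa/2$ at points of $\overline B\setminus O$. Thus $(K\cap\overline B)\setminus O$ has zero capacity, and (T1) gives $\kappa\gamma(K\cap\overline B)\le Cm$.

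On the other hand, Lemma 2.2(3) and (D1) give $\operatorname{avg}_B\Lambda\le C\kappa+Cm/r$, where $r$ is the radius of $B$. Since $\gamma(\overline B)=r$, this proves (4.1).

Extend the Ahlfors function $f$ of $K$ by zero, and put
$$f_r=f*\eta_r,\qquad \nu_r=\Lambda|\bar\partial f_r|\,dA.$$
By (2.1) and (4.1), $\nu_r(B(z,r))\le Cm(Y,B(z,2r))$. Divide by $r^2$ and integrate in $z$ against a nonnegative continuous function. The kernel defining $m$ is integrable in the plane. It follows that the masses of $\nu_r$ are bounded, and that every weak limit $\nu$, as $r\to0$, satisfies
$$\nu\le C|\Pi\Delta X|.$$

Neither $\nu$ nor $C$ depends on $\Pi$. For a causal vector $v$, the infimum of $|\Pi v|$ over a countable dense family of Lorentz orthogonal projections is zero. Indeed, if $v$ is timelike we let the kernel approach $\mathbb Rv$, and if $v$ is lightlike we boost in its direction. Since $\Delta X$ has causal density, $\nu=0$.

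Finally, apply Lemma 3.2 to $(1-\varepsilon)f_r$ and the potential $q_n+|\bar\partial f_r|/\varepsilon$. The error term vanishes. Using Lemma 3.1 and letting $n\to\infty$, we obtain
$$(1-\varepsilon)\gamma(K)\le\frac c2+\frac{\nu_r(\mathbb C)}{\pi\varepsilon}.$$
Let $r\to0$, then $\varepsilon\to0$, and use (3.9). $\square$

The next two lemmas use the same choice of scales. Let $\mu\ne0$ be a finite positive measure on $K$, and put $\tau=T+\mu$. By differentiation of measures, $\mu$-almost every $z_0$ is a $\tau$-Lebesgue point of $d\mu/d\tau$ and $d\Delta X/d\tau$. At such a point, the first density is positive, and the second is a vector $v$ which is causal or zero. We may also assume that $r^{-5/2}\tau(B(z_0,r))\to\infty$ as $r\to0$.

By nearly maximizing this last quantity over $r\ge1/j$, we find discs $B_j=B(z_0,r_j)$, with $r_j\to0$, such that
$$\tau(RB_j)\le2R^{5/2}\tau(B_j)\quad(R\ge1),\qquad \liminf_j\frac{\mu(B_j)}{\tau(B_j)}>0. \tag{4.2}$$
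Dominated convergence over dyadic annuli then gives
$$\int\min\Big(1,\frac{r_j^3}{|\zeta-z_0|^3}\Big)\,d|\Delta X-v\tau|(\zeta)=o(\tau(B_j)). \tag{4.3}$$

**Lemma 4.3.** *If $F$ is thin, then $X$ degenerates on $K$.*

*Proof.* Suppose that $X$ does not degenerate on $K$. By (T3) and Lemma 2.1, there are a compact set $A\subset K$, a nonzero admissible measure $\mu$ on $A$, and constants $\kappa,N,\delta_0>0$ such that
$$\operatorname{avg}_{B(z,\delta)}\Lambda\ge\kappa,\qquad \operatorname{avg}_{B(z,\delta)}|DX|^{3/2}\le N,\qquad |X*\eta_\delta(z)-X(z)|\le N\delta \tag{4.4}$$
for $z\in A$ and $\delta<\delta_0$.

Choose $B_j$ and $v$ as above, and a projection $\Pi$ with $\Pi v=0$. For $Y=\Pi X$, we have $m(Y,B_j)=o(\mu(B_j))$. Apply (D2) with $\lambda_j\to0$ so slowly that the exceptional set has measure less than $\mu(B_j)$. Then pass to a piece on which $DH$ is nearly constant. We obtain compact sets $A_j\subset A\cap B_j$ with $\mu(A_j)>0$, and matrices $M_j$, such that $Y-M_j$ is $2\lambda_j$-Lipschitz on $A_j$ and
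$$\operatorname{avg}_{B(z,\delta)}|DY-M_j|\le2\lambda_j\qquad(z\in A_j,\ \delta\le2\operatorname{diam}A_j). \tag{4.5}$$

By (4.4), on a fixed proportion of each of these discs, $\Lambda\ge\kappa/2$ and $DX$ is bounded. There $DY$ lies in a fixed compact set of invertible matrices. So we may assume that $M_j\to M$, with $M$ invertible. For large $j$, Kirszbraun's theorem extends $Y|_{A_j}$ to a bi-Lipschitz map of the plane. By (T4), $\gamma(\Pi X(A_j))>0$.

It remains to show that $X(A_j)$ is uniformly spacelike for large $j$. Let $\Sigma$ be the set of weakly conformal linear maps $Z:\mathbb C\to\mathbb L^3$ with $\Pi Z=M$. If $\ker\Pi$ is lightlike, $\Sigma$ consists of one spacelike map. If $\ker\Pi$ is timelike, it consists of at most two spacelike maps, exchanged by reflection in $(\ker\Pi)^\perp$. In both cases, the union over unit vectors $e$ of the convex hulls of $\{Ze:Z\in\Sigma\}$ is a compact set $\mathcal S$ of vectors with positive Lorentz square.

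By (4.4) and (4.5), the means of $\operatorname{dist}(DX,\Sigma)$ on the discs in (4.5) tend to zero uniformly. Take distinct $z,z'\in A_j$ and $0<\varepsilon<1$. Integrating the derivative of $X*\eta_{\varepsilon|z-z'|}$ along the segment from $z$ to $z'$ gives
$$\operatorname{dist}\Big(\frac{X(z')-X(z)}{|z'-z|},\mathcal S\Big)\le2N\varepsilon+\frac{o(1)}\varepsilon.$$
For small $\varepsilon$ and large $j$, this shows that $X(A_j)\subset F$ is uniformly spacelike. Hence $F$ is not thin. $\square$

**Lemma 4.4.** *If $X$ degenerates on $K$, then $F$ is thin.*

*Proof.* Suppose that $E\subset F$ is uniformly spacelike and that its vertical projection has positive capacity. Lift a nonzero admissible measure on that projection to a measure $\mu$ on $X^{-1}(E)$. Choose $B_j$ and $v$ as above, and put
$$X_j(z)=\frac{X(z_0+r_jz)-X(z_0)}{\tau(B_j)}.$$
Let $E_j$, $K^j$ and $\tau_j$ be the rescalings of $E$, $K$ and $\tau$, with $\tau_j(B)=1$ on the unit disc $B$. Then $m(X_j,B)$ is bounded. By (4.2) and (T4),
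$$\gamma\big(\Pi(E_j\cap X_j(\overline B))\big)\ge c_0>0, \tag{4.6}$$
locally uniformly in the projection $\Pi$. Below we pass to subsequences freely, and convergence of maps is in $W^{1,1}(8B)$ modulo constants.

> **Claim.** *Let $\Pi_j$ be timelike projections converging to a projection which kills $v$. Let $s_j$ be positive and bounded away from zero. If $\Pi_jX_j/s_j\to H$, then $H$ is a harmonic polynomial whose components are not independent.*

Put $Y_j=\Pi_jX_j$ and $m_j=m(Y_j,B)$. By (4.3), $m_j\to0$. So $H$ is a harmonic polynomial, and Lemma 2.2(1) shows that the convergence is locally uniform. Suppose that its components are independent. Then $DH$ is invertible by Lemma 2.2(2).

Fix $z\in\overline B$, and put $M=DH(z)$ and $\kappa=s(M)$. Choose a small disc $B'$ about $z$ on which $|DH-M|\le\kappa/8$. By (D2), the map $Y_j/s_j-M$ is $\kappa/2$-Lipschitz on $B'\setminus O_j$, where $\gamma(O_j)\le Cm_j/s_j$. The small averages of $s(DY_j)$ are bounded below at points of $B'\setminus O_j$. By (3.10) and degeneration, $(K^j\cap B')\setminus O_j$ has zero capacity.

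Extend $Y_j/s_j$ from $B'\setminus O_j$ to uniformly bi-Lipschitz maps $\widetilde Y_j$ of the plane. Since the area of $O_j$ tends to zero, $\widetilde Y_j(z)\to H(z)$. Hence there is a smaller disc $B''$ about $z$ such that $Y_j(B'')\subset s_j\widetilde Y_j(B')$ for large $j$. If a point of $B'\setminus O_j$ has the same image under $Y_j$ as a point of $K^j$, it belongs to $K^j$, because $\Pi_j$ is injective on the graph. Therefore
$$Y_j(K^j\cap B'')\subset s_j\widetilde Y_j\big((O_j\cup K^j)\cap B'\big).$$
By (T1) and (T4), this set has capacity $O(m_j)$. Finitely many discs $B''$ cover $\overline B$, contradicting (4.6). The claim is proved.

Put $R_j=\int_{8B}|DX_j|$. By (4.6) and Lemma 2.2(1), these numbers are bounded away from zero. By (D1), $X_j/R_j$ converges to a nonconstant weakly conformal map $X_\infty$. Fix a projection $\Pi$ with $\Pi v=0$. The claim gives $\Pi X_\infty=he$, for a real harmonic polynomial $h$ and a unit vector $e$. Thus $X_\infty$ takes values in a plane containing $\ker\Pi$.

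*Step 1: $R_j\to\infty$.* Suppose that $R_j$ is bounded. If $h$ is constant, then $\operatorname{diam}\Pi X_j(\overline B)\to0$, contradicting (4.6).

Otherwise, conformality forces the plane to be timelike. The two null coordinates of $X_\infty$ in this plane have $z$-derivatives whose product vanishes. Consequently $dX_\infty=\ell\,dh$, where $\ell$ takes at most two fixed lightlike values. So $X_\infty$ is Lipschitz, and the convergence is uniform on $\overline B$ by Lemma 2.2(1).

Away from the possible critical point of $h$, the map $X_\infty$ factors locally through a Lipschitz curve with lightlike tangent. Every uniformly spacelike subset of $X_\infty(\overline B)$ therefore has zero length. Taking a Hausdorff limit of $E_j\cap X_j(\overline B)$ again contradicts (4.6).

It follows that $X_\infty$ is harmonic. A nonconstant harmonic weakly conformal map into a timelike or lightlike plane takes values in a lightlike line. Changing the meaning of $h$, we write $X_\infty=hn$, with $n$ lightlike and $h$ a nonconstant harmonic polynomial.

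*Step 2: $h$ has no critical point in $7B$.* Approximate $X_j$ by a rescaled smooth map $X_{q_k}$ whose Laplacian has bounded mass in $8B$. For this map, the function $\Phi_z/R_j$ has no zeros. Locally uniformly in $8B$, it equals a nonzero multiple of $h_z$, plus $o(1)$, plus the Cauchy transform of a measure of mass $O(1/R_j)$.

Suppose that $h_z$ has a zero in $7B$, and fix a small closed annulus around it. By (T2), the subset where the Cauchy transform is at least a fixed small constant in modulus has capacity tending to zero. It therefore contains no continuum crossing the annulus. So some loop around the annulus avoids it. On this loop, $\Phi_z$ has nonzero winding number, which is impossible.

*Step 3: $v\in\mathbb Rn$.* Decompose $X_j=H_j+P_j$ on $B$. By (4.3), $P_j\to\varphi v$, where $\Delta\varphi=\lim\tau_j$ has positive mass on $\overline B$. Conformality gives, almost everywhere,
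$$\frac{\langle\partial H_j,\partial H_j\rangle}{R_j}\longrightarrow-2\langle n,v\rangle h_z\varphi_z.$$
The left sides are holomorphic polynomials of bounded degree. By Step 2, $\langle n,v\rangle\varphi_z$ is holomorphic in $7B$. Hence $\langle n,v\rangle=0$. Since $v$ is causal or zero, it is a multiple of $n$.

*Step 4: a projection contradicting the claim.* Choose coordinates with metric $dy_2^2-2dy_1dy_3$ and $n=(0,0,1)$. Write $H_j=(h_1,h_2,h_3)$, omitting the index $j$. Then $h_3/R_j\to h$, and $h_1,h_2=o(R_j)$. The first two components of $P_j$ tend to zero.

Apply the Lorentz transformations
$$(y_1,y_2,y_3)\mapsto\big(y_1-\kappa_jy_2+\tfrac12\kappa_j^2y_3,\ y_2-\kappa_jy_3,\ y_3\big),\qquad \kappa_j=\operatorname{Re}\frac{\partial h_2}{\partial h_3}(0).$$
They tend to the identity and preserve these properties. We may thus assume that $\operatorname{Re}(\partial h_2/\partial h_3)(0)=0$.

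Put $s_j=1/j+\int_{8B}|\nabla h_2|=o(R_j)$. The conformality relation $2\,\partial y_1\partial y_3=(\partial y_2)^2$ shows that $\partial h_1=o(1+s_j)$ in measure on $7B$. The same holds in norm, since $h_1$ is a polynomial of bounded degree. Consider
$$\Pi_j(y)=\Big(y_1-\frac{s_j}{R_j}y_3,\ y_2\Big).$$
These projections are timelike, and their limit kills $v$. Moreover, $\int_{8B}|D(\Pi_jX_j)|\le Cs_j+o(1)$. By (4.6), the numbers $s_j$ are bounded away from zero.

Hence $\Pi_jX_j/s_j\to(-h,h_*)$, where $h_*$ is nonconstant and $\operatorname{Re}(\partial h_*/\partial h)(0)=0$. These two components are independent, contradicting the claim. $\square$

By Lemma 3.4, a graph with $c=2\gamma(G)$ has a parameterization coming from an extremal sequence for $K$. The four lemmas therefore give the following result.

**Theorem 4.1 (Structure).** *For $G\in\mathfrak G$, the following statements are equivalent:*

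1. *$c=2\gamma(G)$;*
2. *one conformal parameterization $X$, and then every one, degenerates on $X^{-1}(F)$;*
3. *the singular set $F$ is thin.*

## 5. The moduli space of maximal graphs with thin singular set

Let $\Omega\subset\overline{\mathbb C}$ be a domain containing $\infty$ whose complement $K$ has positive analytic capacity. Let $f$ be its Ahlfors function. When we evaluate a parameterization on $\Omega$, the point $\infty$ is omitted.

**Proposition 5.1.** *Extremal sequences for $K$ exist, and they all give the same parameterization on $\Omega$. This parameterization has the form (1.2) for a zero-free holomorphic function $\psi_K$ with $\psi_K(\infty)=1$. The closure of its image is an entire graph $G_K$, whose singular set is thin and totally disconnected. The form $\psi_K\,dz$ is invariant under conformal maps of $\Omega$ of the form $z+O(1)$.*

*Proof.* For smooth $p\ge0$ with compact support in $\Omega\setminus\{\infty\}$, define
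$$\Gamma(p)=\sup\{|h'(\infty)|:\ h\in C(\Omega),\ h(\infty)=0,\ |h|\le1,\ |\bar\partial h|\le p(1-|h|^2)\}.$$
Thus $\Gamma(0)=\gamma(K)$.

Choose smooth $q_n^*\in\mathcal Q$ supported in $K_{2/n}$, with $q_n^*\ge n^3$ on $K_{1/n}$. Let $\chi_n$ be a cutoff which vanishes near $K$, equals $1$ off $K_{1/n}$, and has gradient $O(n)$. Apply Lemma 3.2 to $\chi_nh$ and $q_n^*+p$. By (3.3), for large $n$,
$$\Gamma(p)\le(1+Cn^{-2})\,\beta(q_n^*+p).$$
Taking $p=0$ shows that $q_n^*$ is extremal. Let $X^*$ be a limit parameterization for this sequence, with conformal factor $\Lambda^*$. Lemma 3.1 gives
$$\Gamma(sp)\le\gamma(K)+\frac s\pi\int p\Lambda^*. \tag{5.1}$$

Now let $q_n$ be any extremal sequence, with limit $X$. The functions (3.4) for $q_n+sp$ subconverge locally uniformly in $\Omega$ to a competitor for $\Gamma(sp)$. A small multiple of $p\,dA$ is admissible, so Lemma 3.3 gives
$$\Gamma(sp)\ge\gamma(K)+\frac s\pi\int p\Lambda-o(s). \tag{5.2}$$
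Hence $\Lambda\le\Lambda^*$ on $\Omega$.

For both limits, $t_z/\Phi_z$ has derivative $\gamma(K)$ at infinity, so it equals $f$. The function $\psi=\Phi_z$ is zero-free by Hurwitz's theorem, and $\Lambda=|\psi|(1-|f|^2)$. Thus $|\psi/\psi^*|\le1$, and this quotient equals $1$ at infinity. The maximum principle gives $\psi=\psi^*=:\psi_K$.

By (5.1) and (5.2), the derivative of $\Gamma(sp)$ at $s=0$ is $\pi^{-1}\int p\Lambda^*$. The functional $\Gamma$ is invariant under the stated conformal maps when $p|dz|$ is transported as a metric. So $\Lambda^*|dz|$ is invariant. Since $f$ is invariant too, so is $\psi_K\,dz$.

Cover a component of $K$ by discs of radius $1/4n$, centered in it, whose doubles have bounded overlap. By Lemma 2.2(1) and (3.3), the oscillation of $X_{q_n^*}$ on this component is at most
$$Cn\int_{K_{1/n}}(|a|^2+|b|^2)=O(n^{-2}).$$
Thus $X^*$ is constant on each component of $K$, and $G_K=X^*(\mathbb C)$ is the closure of $X^*(\Omega)$.

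The map $\Phi^*$ is a local diffeomorphism on $\Omega$. As in (3.8), $X^*(\Omega)$ and $X^*(K)$ are disjoint. The singular set lies in $X^*(K)$, so its preimage lies in $K$. It is thin by Lemmas 4.1 and 4.4.

Finally, let $J\subset\Phi^*(K)$ be a continuum. Its preimages under the approximating diffeomorphisms subconverge to a continuum in $K$ which $\Phi^*$ maps onto $J$. Hence $J$ is a point. $\square$

**Proposition 5.2.** *The function $\psi_K$ is the Garabedian function of $K$, normalized to equal $1$ at infinity. If compact sets $K^j$ with connected complements decrease to $K$, then $G_{K^j}\to G_K$ locally uniformly.*

*Proof.* A suitable diagonal choice from extremal sequences for the sets $K^j$ is extremal for $K$. Lemma 3.4 and Proposition 5.1 give the convergence of the graphs, and also $\psi_{K^j}\to\psi_K$.

Suppose that $\Omega$ is bounded by finitely many analytic curves. The classical Garabedian function $\psi$ has no zeros on $\overline\Omega$, and $f\psi\,dz$ is imaginary along the boundary [11, 12]. Since $t$ is constant on each boundary curve, $f\psi_K\,dz$ extends by reflection and is also imaginary there. So $\psi_K/\psi$ is real on the boundary, and hence equals $1$. For general $K$, the Garabedian function is defined as the limit from such domains [17]. $\square$

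A domain $\Omega\ni\infty$ with nonempty complement $K$ is *maximal* if every open disc meeting $K$ meets it in a set of positive analytic capacity. Equivalently, no boundary point is removable for all bounded analytic functions. Let $\mathcal R$ be the group generated by translations, rotations about a vertical axis and positive homotheties of $\mathbb L^3$.

**Theorem 5.1 (Main theorem).**

1. *Every $G\in\mathfrak G$ satisfies $c\le2\gamma(G)$, with equality if and only if its singular set $F$ is thin.*
2. *If $F$ is thin, it is totally disconnected, and the conformal type of $G$ is a maximal domain. Up to translation, $G$ is the closure of the surface (1.2) given by the Ahlfors and Garabedian functions of this domain.*
3. *The conformal type induces a bijection from $\{G\in\mathfrak G:F\text{ is thin}\}/\mathcal R$ onto the set of maximal domains modulo conformal maps fixing $\infty$.*

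*Proof.* Part (1) is (3.9) and Theorem 4.1.

Suppose that $F$ is thin. Let $\Omega$ be the conformal type obtained from the last assertion of Lemma 3.4, and put $K=\overline{\mathbb C}\setminus\Omega$. By (1), the sequence in that lemma is extremal for $K$. Proposition 5.1 shows that a translate of $G$ contains the entire graph $G_K$, and so equals it.

To finish (2), we must show that $\Omega$ is maximal. Suppose that an open disc $B$ meets $K$ in a nonempty set of zero capacity. Bounded analytic functions extend to the domain $\Omega\cup B$, so $\gamma(K\setminus B)=\gamma(K)$. An extremal sequence for $K\setminus B$ is then extremal for $K$. The parameterization of $\Omega$ therefore extends to an embedding of $\Omega\cup B$ into the regular part of $G$. This is impossible, because $\Omega$ already covers that regular part.

For (3), suppose that two graphs with thin singular sets have equivalent conformal types. After a rotation and a homothety, the equivalence is $z+O(1)$ at infinity. Proposition 5.1 shows that their data (1.2) agree. Hence the graphs differ by a translation.

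Conversely, let $\Omega$ be maximal. In the parameterization $X^*$, the regular part of $G_K$ corresponds to a domain $\Omega_0\supset\Omega$. On $\Omega_0$, the factor $\Lambda^*$ is continuous and positive. Lemma 4.1 gives $\gamma(K\cap\Omega_0)=0$, and maximality gives $\Omega_0=\Omega$. $\square$

**Corollary 5.1.** *Let $\rho\neq0$ be a finite positive measure whose compact support has zero analytic capacity. The entire maximal graph with charge $\rho$ is determined, up to $\mathcal R$ and among all such graphs, by its conformal type. Its Gauss map is the Ahlfors function, and its total charge is $4\pi\gamma(G)$.*

This applies to every positive measure on a Cantor set of zero length, and to every positive measure on the four-corner Cantor set. Some condition on the support is necessary: all rotationally symmetric charges give the same conformal type as the catenoid.

**Corollary 5.2.** *Let $\Omega\ni\infty$ be a domain whose complement $K$ has positive analytic capacity. Then $4\pi\gamma(K)$ is the largest total charge of a graph in $\mathfrak G$ whose regular part admits a conformal embedding $(\Phi,t)$ of $\Omega\setminus\{\infty\}$ with $\Phi(z)/z\to1$.*

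*Proof.* The function $t_z/\Phi_z$ gives $c\le2\gamma(K)$, and $G_K$ attains equality. $\square$

**Remark 5.1.** The graphs are explicit when $K\subset\mathbb R$ has positive length. Put
$$\theta(z)=\frac14\int_K\frac{ds}{z-s}.$$
Then $f=\tanh\theta$ by Pommerenke [15]. For a finite union of intervals, the form $\cosh^2\theta\,dz$ is regular and zero-free along the boundary once the slits are opened, and $\sinh2\theta$ is imaginary along them. The quotient argument in Proposition 5.2 gives $\psi=\cosh^2\theta$, and the general case follows by passing to the limit. Thus
$$d\Phi=\cosh^2\theta\,dz+\overline{\sinh^2\theta\,dz},\qquad dt=\operatorname{Re}(\sinh2\theta\,dz),\qquad c=\frac{|K|}2.$$
Finite unions of intervals give the downward pointing examples of [8]. Cantor sets of positive length give graphs of uncountable connectivity.

The sign of the charge is used in Proposition 2.1 and in the estimates of Section 3.1. We do not treat infinite singular sets carrying charges of both signs.
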